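\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newenvironment{lproof}{\noindent\emph{Proof of Lemma.}}{\qed\par\medskip}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Free $3$-distributions: duality by reflection and normal Fefferman constructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Armstrong's theorem that a free $3$-distribution with holonomy in $G_2'$ has a dual distribution with the same normal Tractor connection. The dual comes from reflecting in the spinor fixed by $G_2'$. This also shows that it extends smoothly from an open dense set to the whole manifold. The paper ends with direct proofs of the companion theorems on CR and Lagrangian contact structures.
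\end{abstract}

\section{Introduction}

Let $H$ be a distribution of rank three on a six-manifold $M$. It is called \emph{free} if the Lie bracket induces an isomorphism $\wedge^2H\to TM/H$. Such a distribution has a canonical normal Cartan connection with values in $\mf{so}(4,3)$. Bryant \cite{Bry} constructed this connection explicitly and derived a conformal structure from it.

Armstrong \cite{Arm} studied the reductions of its holonomy. His duality theorem concerns the split group $G_2'$. On an open dense set, a reduction to this group singles out a Weyl structure, and so a complement $H'$ to $H$. This complement is again free, has the same normal Tractor connection, and has $H$ as its own dual. The proof in \cite{Arm} classifies isotropic $3$-planes using split octonion multiplication, and obtains density from a count of ranks. It then determines the rho-tensor in order to produce the second Cartan connection, and compares two codifferentials.

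We replace these steps with one observation. The homogeneous model is the quadric of null lines in the spin representation, and $G_2'$ is the stabiliser of a non-null spinor $e$. \emph{The reflection in $e$ is an involution of the model that commutes with $G_2'$.} It therefore turns one Cartan geometry with this holonomy into another, and doing so twice changes nothing. The exceptional set is the preimage of the mirror, so it is a hypersurface. Normality reduces, by the Bianchi identity, to the vanishing of a trace that is the same for both geometries. This proves the whole theorem (Theorem \ref{dual}), and shows in addition that $H'$ extends across the hypersurface as a free distribution. The only non-elementary inputs are the existence, uniqueness and torsion-freeness of the normal connection.

Paper \cite{Arm} also identifies reductions to $SO(4,2)$ and $SO(3,3)$ with Fefferman constructions over integrable CR and Lagrangian contact structures. It does so through the normality theorems for two conformal Fefferman constructions. We prove both results together without conformal geometry (Theorem \ref{feff}); here normality comes from comparing $\mf{sl}(2)$ weights. We do not treat the examples of rank $n>3$ in the appendix of \cite{Arm}.

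Several ingredients come from earlier work. Lemma \ref{reduce} is the open orbit case of the reduction theory of \v{C}ap, Gover and Hammerl \cite{CGH}. The Bianchi identity is used for the same purpose in \cite{Arm}, and Lemma \ref{type} is an analogue of a curvature identity of Gray \cite{Gray}; see \cite{GPW} for the related nearly para-K\"ahler geometry. Hammerl and Sagerschnig \cite{HS} describe free $3$-distributions by twistor spinors of Bryant's conformal structure, which is the closest spinorial treatment we know. Testing normality on the module generated by the harmonic curvature is a method of \v{C}ap \cite{Cap1,Cap2}.

\section{The geometry of free $3$-distributions}

\subsection{Homogeneous model}\label{model}

Let $V=\R^{(4,3)}$, with inner product $h$, and let $G=SO(4,3)$. Fix isotropic $3$-planes $B$ and $B'$ that are dual under $h$. Their stabilisers $P$ and $P'$ are conjugate, and $G_0=P\cap P'$ is $GL(3,\R)$. Let $E\in\g$ act as $1$ on $B$ and as $-1$ on $B'$. Its eigenspaces give a grading
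\[
\g=\g_{-2}\oplus\g_{-1}\oplus\g_0\oplus\g_1\oplus\g_2 .
\]
Put $\g_{(i)}=\bigoplus_{j\ge i}\g_j$, so that $\p=\g_{(0)}$, and put $\p_+=\g_{(1)}$. The grading belonging to $P'$ is the reverse one. As modules for $SL(3)=SL(3,\R)\subset G_0$,
\begin{equation}\label{modules}
\g_{-1}\cong\g_2\cong B^*,\qquad \g_{-2}\cong\g_1\cong B,
\end{equation}
and $B$ is not isomorphic to $B^*$.

We recall the spin representation $S\cong\wedge^\bullet B$ of the connected group $Spin(4,3)_0$ (see \cite{Har}). It has an invariant inner product $\langle\,,\rangle$ of signature $(4,4)$. The element $E$ acts by $j$ on $S_j=\wedge^{j+3/2}B$, and $S_j$ pairs only with $S_{-j}$. Let $s_\pm$ span $S_{\pm3/2}$. The map $Z\mapsto Zs_-$ identifies $\g_1$ with $S_{-1/2}$ and $\g_2$ with $S_{1/2}$. Up to the sign of its lift, an element $A\in G_0$ of positive determinant multiplies $s_\pm$ by $(\det A)^{\pm1/2}$.

The group $G$ acts on the quadric of null lines in $S$, and its identity component acts transitively. The stabilisers of $o=[s_+]$ and $o'=[s_-]$ are $P$ and $P'$. From now on we identify $G/P$ with this quadric.

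\subsection{Cartan connection}\label{cartan}

Our reference for parabolic geometries is \cite{CS}. Let $\omega$ be a Cartan connection on a principal $P$-bundle $\mc P\to M$. It extends to a principal connection on $\mc G=\mc P\times_PG$, the \emph{Tractor connection}, also written $\omega$. The soldering form $\omega\bmod\p$ identifies $TM$ with $\mc P\times_P\g/\p$, and $\g_{(-1)}/\p$ defines a distribution $H$. We write $\mc A=\mc P\times_P\g$ and $\mc A_{(0)}=\mc P\times_P\p$.

A \emph{Weyl structure} is an equivariant function $\eta:\mc P\to E+\p_+$, or equivalently the $G_0$-subbundle $\eta^{-1}(E)$. It splits $\mc A$ into eigenbundles $\mc A_j$ and the tangent bundle as $T_{-2}\oplus H$. The $\g_0$ component of $\omega$ on this subbundle is the preferred connection $\nabla$.

The curvature $\Omega=d\omega+\frac12[\omega,\omega]$ corresponds to a function $\kappa$ with values in $\wedge^2(\g/\p)^*\otimes\g$. The connection is \emph{regular} if $\kappa$ has positive homogeneity, and \emph{torsion-free} if $\Omega$ has values in $\p$. Torsion-free connections are regular, and for regular connections $H$ is free. The connection is \emph{normal} if $\partial^*\kappa=0$, where $\partial^*$ is the $P$-equivariant map to $\p_+\otimes\g$ given by
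\begin{equation}\label{codiff}
(\partial^*\kappa)(X)=\sum_a[Z^a,\kappa(X,Z_a)]-\frac12\sum_a\kappa([Z^a,X],Z_a).
\end{equation}
Here $(Z_a)$ is a graded basis of $\g_{-2}\oplus\g_{-1}$, and $(Z^a)$ is the basis of $\p_+$ dual to it under the Killing form. Every free $3$-distribution comes from a regular normal connection, unique up to isomorphism \cite{Bry,CS}.

For a torsion-free connection, define
\[
\Ric(X,Y)=\tr_{\g/\p}\big(Z\mapsto[\kappa(X,Z),Y]\big).
\]
The next lemma holds for any parabolic geometry with a grading of depth two.

\begin{lemm}\label{ric}
For a torsion-free connection, the first sum in \eqref{codiff} vanishes for all $X$ if and only if $\Ric=0$. The second sum involves only the values of $\kappa$ on $\wedge^2\g_{-1}$. So if $\kappa$ vanishes on $\wedge^2\g_{-1}$, normality is equivalent to $\Ric=0$.
\end{lemm}
\begin{proof}
By invariance of the Killing form, the first sum pairs with $Y$ to give $\Ric(X,Y)$. In the second, take $X$ homogeneous. Then $[Z^a,X]\in\p$ unless $X\in\g_{-2}$ and $Z^a\in\g_1$, and in that case both arguments lie in $\g_{-1}$.
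\end{proof}

\subsection{Harmonic curvature}\label{harm}

For a regular normal connection, the lowest homogeneous component of $\kappa$ is harmonic \cite[\S3.1.12]{CS}. For free $3$-distributions, Kostant's theorem places the harmonic curvature in $(\g_1\wedge\g_2)\otimes\g_0$, in homogeneity three. No torsion component has higher homogeneity than this. This gives the standard fact that \emph{the normal connection of a free $3$-distribution is torsion-free} (see also \cite{Bry}).

\section{Holonomy reductions}

A reduction of holonomy to a closed subgroup $K\subset G$ is a $K$-subbundle $\mc K\subset\mc G$ on which $\omega$ is a principal connection. Given $\mc K$, the $P$-subbundles of $\mc G$ correspond to the $K$-equivariant maps $f:\mc K\to G/P$, by
\[
\mc P=\{ug:\ u\in\mc K,\ g\in G,\ g\cdot o=f(u)\}.
\]

\begin{lemm}\label{reduce}
The form $\omega$ is a Cartan connection on $\mc P$ if and only if $df$ is an isomorphism on every horizontal subspace. Suppose this holds and the orbit $K\cdot o$ is open. Then, over the open subset of $M$ where $f$ takes values in this orbit, $f^{-1}(o)=\mc K\cap\mc P$ is a principal $(K\cap P)$-bundle, and $\omega$ restricts to a Cartan connection of type $(K,K\cap P)$ on it.
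\end{lemm}
\begin{proof}
Extend $f$ to $\mc G$ by $f(ug)=g^{-1}f(u)$, so that $\mc P$ is the preimage of $o$. If $\xi$ is tangent to $\mc P$ and has horizontal part $\xi^h$, then
\[
0=df(\xi)=df(\xi^h)-(\omega(\xi)\bmod\p).
\]
So along $\mc P$ the horizontal derivative of $f$ is the soldering form, whose invertibility is the Cartan condition. By equivariance, invertibility at one point of a fibre of $\mc G$ implies it at all of them. For the second claim, apply the same argument to $K/(K\cap P)=K\cdot o$ in place of $G/P$.
\end{proof}

\section{$G_2'$ structures}

The group $K=G_2'$ is the stabiliser in $Spin(4,3)_0$ of a non-null spinor $e$. It does not contain $-1$, so it embeds in $G$. Let $\mc O\subset G/P$ be the open set of null lines that are not orthogonal to $e$.

\begin{prop}\label{orbit}
$K$ is transitive on $\mc O$. After conjugating $K$ and rescaling $s_+$, we may assume that $e=s_++s_-$. Then $K\cap P=K\cap P'=SL(3)$.
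\end{prop}
\begin{proof}
Given $\ell\in\mc O$, choose $g\in Spin(4,3)_0$ with $g\ell=o$. Then $ge$ has a non-zero $s_-$ component. Acting by $\exp\g_1$ and then by $\exp\g_2$, we remove its components in $S_{-1/2}$ and $S_{1/2}$. Acting by $\pm\exp(tE)$, we make the coefficient of $s_-$ equal to one. All these elements fix $o$, so we can arrange that
\[
g\ell=o,\qquad ge=cs_++s_-,
\]
where $c\ne0$ is determined by $\langle e,e\rangle$. If $g_1,g_2$ are chosen in this way for $\ell_1,\ell_2$, then $g_2^{-1}g_1$ lies in $K$ and sends $\ell_1$ to $\ell_2$. Conjugating by $g$ gives the normal form.

An element of $K$ that fixes one of $o,o'$ preserves the plane spanned by $s_+$ and $s_-$, and so fixes the other null line in that plane. Hence it lies in $G_0$ and fixes both $s_\pm$. By Section \ref{model}, these are exactly the elements of $SL(3)$.
\end{proof}

\subsection{Dual distributions}

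\begin{theo}\label{dual}
Let $H$ be a free $3$-distribution on $M$ whose normal Tractor connection $\omega$ has a holonomy reduction $\mc K\subset\mc G$ to $G_2'$. Put $\mc B=\mc K\times_K\mf k\subset\mc A$. There is an open dense set $U\subset M$, whose complement is empty or a smooth hypersurface, with the following properties.
\begin{enumerate}
\item Over $U$ there is a unique Weyl structure for which $\mc B\cap\mc A_{(0)}\subset\mc A_0$. Let $\mc G_0$ be its $G_0$-bundle, $\nabla$ its preferred connection and $T_{-2}\oplus H$ its splitting.
\item The reduction determines a $P'$-bundle $\mc P'\subset\mc G$ over $M$, with $\mc P\cap\mc P'=\mc G_0$ over $U$. The resulting diagram of inclusions is canonical up to isomorphism:
\[
\begin{array}{ccc}
\mc P&\longrightarrow&\mc G\\
\uparrow&&\uparrow\\
\mc G_0&\longrightarrow&\mc P'.
\end{array}
\]
\item On $\mc P'$, the form $\omega$ is the normal Cartan connection of a free $3$-distribution $H'$ on $M$. Over $U$ we have $H'=T_{-2}$.
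\item Applied to $H'$, the construction returns $\nabla$ and $\mc P$. In particular, $(H')'=H$.
\end{enumerate}
\end{theo}

\begin{proof}
Normalise $K$ as in Proposition \ref{orbit}, and let $f:\mc K\to G/P$ be the map defining $\mc P$.

\medskip\noindent\emph{The dual bundle.}
The reflection
\[
r(x)=x-2\frac{\langle x,e\rangle}{\langle e,e\rangle}\,e
\]
induces an involution of the quadric that commutes with $K$. Since $r(s_+)=-s_-$, it exchanges $o$ and $o'$. So $f'=r\circ f$ is equivariant, and $df'$ is an isomorphism on horizontal subspaces because $df$ is. By Lemma \ref{reduce}, with base point $o'$, the form $\omega$ is a Cartan connection on the $P'$-bundle
\[
\mc P'=\{ug:\ g\cdot o'=f'(u)\}.
\]
Let $H'$ be its distribution. The equivariant extension of $f'$ to $\mc G$ is unchanged by conjugating $K$. Thus the only choice made is that of $B'$, and another choice translates $\mc P'$ and $\mc P\cap\mc P'$ by an element of $P$.

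\medskip\noindent\emph{The Weyl structure.}
Let $U$ be the set over which $f$ takes values in $\mc O$. The complement of $\mc O$ is the quadric of the non-degenerate space $e^\perp$, a smooth hypersurface in $G/P$. As $f$ is a submersion, $M\setminus U$ is a smooth hypersurface or is empty.

By Lemma \ref{reduce} and Proposition \ref{orbit},
\[
\mc K_0=f^{-1}(o)=(f')^{-1}(o')
\]
is an $SL(3)$-bundle over $U$, on which $\omega$ is a Cartan connection of type $(K,SL(3))$. It lies in both $\mc P$ and $\mc P'$. Hence $\mc G_0=\mc P\cap\mc P'=\mc K_0\cdot G_0$ is a Weyl structure for both geometries.

Along $\mc K_0$, the bundle $\mc B\cap\mc A_{(0)}$ is $\mf k\cap\p=\mf{sl}(3)$, and an arbitrary Weyl structure is $\eta=E+Z$ with $Z\in\p_+$. The condition in (1) says that $\mf{sl}(3)$ commutes with $\eta$. By \eqref{modules}, this holds exactly when $Z=0$. This proves (1) and (2).

\medskip\noindent\emph{The splitting.}
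Write $\mf k=\mf{sl}(3)\oplus\m$ with $\m$ invariant, so that $TU=\mc K_0\times_{SL(3)}\m$. Both $o$ and $o'$ lie in the open orbit, so $\m$ maps isomorphically onto $\g/\p$ and onto $\g/\p'$. By \eqref{modules} and Schur's lemma, $\m=\m_+\oplus\m_-$, with three-dimensional summands
\[
\m_+\subset\g_{-1}\oplus\g_2,\qquad\m_-\subset\g_{-2}\oplus\g_1 .
\]
Reading this modulo $\p$, we see that $\m_+$ gives $H$ and $\m_-$ gives $T_{-2}$. Reading it modulo $\p'$, we see that $\m_-$ gives $H'$. So $H'=T_{-2}$ over $U$. Also $\m$ has no component in $\g_0$, so for both geometries the preferred connection is induced by the $\mf{sl}(3)$ part of $\omega$ on $\mc K_0$.

\medskip\noindent\emph{Normality.}
As $(\mc P,\omega)$ is torsion-free, the curvature on $\mc K_0$ has values in $\mf k\cap\p=\mf{sl}(3)$. This lies in $\p'$, so $(\mc P',\omega)$ is torsion-free over $U$.

\begin{lemm}\label{type}
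On $\mc K_0$, the curvature $\kappa$ vanishes on $\wedge^2\m_+$ and on $\wedge^2\m_-$.
\end{lemm}
\begin{lproof}
Since $\Omega$ has values in $\mf{sl}(3)$, the $\m$ component of the Bianchi identity $d\Omega=[\Omega,\omega]$ reads
\[
[\kappa(X,Y),Z]+[\kappa(Y,Z),X]+[\kappa(Z,X),Y]=0\qquad(X,Y,Z\in\m).
\]
Take $X,Y\in\m_\pm$ and $Z\in\m_\mp$. The first term lies in $\m_\mp$ and the other two lie in $\m_\pm$, so the first is zero. As $\mf{sl}(3)$ acts faithfully on $\m_\mp$, we get $\kappa(X,Y)=0$.
\end{lproof}

By Lemma \ref{ric}, each of the two geometries is therefore normal over $U$ exactly when its tensor $\Ric$ vanishes. But along $\mc K_0$ both tensors are
\[
\tr_\m\big(Z\mapsto[\kappa(X,Z),Y]\big),\qquad X,Y\in\m .
\]
Since $(\mc P,\omega)$ is normal, so is $(\mc P',\omega)$ over $U$. By continuity, it is torsion-free and normal over all of $M$. So $H'$ is free and $\omega$ is its normal connection, proving (3).

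Finally, repeating the construction replaces $f'$ with $r\circ f'=f$. This returns $\mc P$, and leaves $U$, $\mc K_0$ and $\nabla$ unchanged, proving (4).
\end{proof}

\begin{rem}
The set $U$ is where $\mc B\cap\mc A_{(0)}$ has rank eight, which is the set used in \cite{Arm}. The Weyl structure defined there by octonion multiplication satisfies the condition in (1), so it agrees with ours.
\end{rem}

\section{CR and Lagrangian contact structures}

Let $\tau\in V$ be non-null and let $W=\tau^\perp$. The stabiliser of $\tau$ is $L=SO(W)$, which is $SO(4,2)$ if $h(\tau,\tau)<0$ and $SO(3,3)$ otherwise. An isotropic $3$-plane that is not orthogonal to $\tau$ has the form $C\oplus\R(\tau+w)$. Here $C\subset W$ is an isotropic $2$-plane, and $w\in W\cap C^\perp$ satisfies $h(w,w)=-h(\tau,\tau)$. By Witt's theorem, these $3$-planes form a single $L$-orbit, which is open and dense. For $SO(4,2)$ it is all of $G/P$, since the orthogonal space of an isotropic $3$-plane contains no negative vectors. We take $B$ in this orbit.

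Write $W=C\oplus D\oplus C'$, where $C'$ is isotropic and dual to $C$, and the plane $D=(C\oplus C')^\perp$ contains $w$. The stabiliser $Q\subset L$ of $C$ is parabolic, with the contact grading
\[
\fl_{-2}=\wedge^2C^*,\qquad\fl_{-1}=\Hom(C,D),\qquad\fl_0=\mf{gl}(C)\oplus\mf{so}(D).
\]
If $Q_+$ is its unipotent radical, then $L\cap P=GL(C)\ltimes Q_+$ and $Q/(L\cap P)=SO(D)$.

Let $J$ span $\mf{so}(D)$. For $\fl=\mf{so}(4,2)\cong\mf{su}(2,2)$, a multiple of $J$ is a complex structure on $\fl_{-1}$, and the Levi form has signature $(1,1)$. For $\fl=\mf{so}(3,3)\cong\mf{sl}(4,\R)$, the eigenspaces of $J$ are two Lagrangian planes. So regular geometries of type $(L,Q)$ describe five-dimensional split signature (partially integrable almost) CR structures and Lagrangian contact structures, respectively \cite[\S\S4.2.3--4.2.4]{CS}. The structure is \emph{integrable} if the two eigendistributions of $J$, complex in the CR case, are involutive. This holds whenever the Cartan connection is torsion-free, because each eigenspace spans a subalgebra together with $\q$.

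In this section we use three more standard results.
\begin{enumerate}
\item[(a)] The normal connection of an integrable structure is torsion-free. Its harmonic curvature is a binary quartic: it lies in a five-dimensional irreducible $\mf{sl}(C)$-module $\mathbb E_0\subset\wedge^2\fl_1\otimes\mf{sl}(C)$, preserved by the Levi factor of $Q$ (\cite[\S\S4.2.3--4.2.4]{CS}; see also \cite{DMT}).
\item[(b)] If a normal parabolic geometry is torsion-free and its harmonic curvature lies in a given Levi submodule, then $\kappa$ lies in the module this generates under the parabolic subgroup \cite[Corollary 3.2]{Cap1}.
\item[(c)] A regular Cartan connection can be made normal by adding a one-form of positive homogeneity \cite[\S3.1.13]{CS}.
\end{enumerate}
By (b) and Section \ref{harm}, the normal connection of a free $3$-distribution satisfies $\kappa(H,H)=0$, since this condition is $P$-invariant and holds on $(\g_1\wedge\g_2)\otimes\g_0$.

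Now let $(\mc Q\to N,\omega)$ be a Cartan geometry of type $(L,Q)$. Its \emph{Fefferman construction} is the $SO(D)$-bundle $M=\mc Q/(L\cap P)$ over $N$, with the equivariant extension of $\omega$ to $\mc P=\mc Q\times_{L\cap P}P$. Since $\fl/(\fl\cap\p)=\g/\p$, this is a Cartan geometry of type $(G,P)$, and its holonomy lies in $L$. Along $\mc Q$ its curvature is $j(\kappa)$, where
\[
j:\wedge^2(\fl/\q)^*\otimes\fl\longrightarrow\wedge^2(\g/\p)^*\otimes\g
\]
is the natural inclusion. Its distribution $H$ is the projection of $\omega^{-1}(\mf a)\subset T\mc Q$, where $\mf a=\fl\cap\g_{(-1)}$. As $\g_{(-1)}=\{A:h(AB,B)=0\}$, we have
\begin{equation}\label{plane}
\mf a=\q\oplus\Hom(C,\R v),\qquad\text{where }\R v=w^\perp\cap D.
\end{equation}

\begin{theo}\label{feff}
The Fefferman construction over $(\mc Q\to N,\omega)$ is regular and normal if and only if $\omega$ is regular and normal and the structure on $N$ is integrable.

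Conversely, suppose the normal Tractor connection of a free $3$-distribution has holonomy in $L$. Then it is locally the Fefferman construction over an integrable structure with its normal connection. This holds near every point for $SO(4,2)$, and near every point of an open dense set for $SO(3,3)$.
\end{theo}

\begin{proof}
\emph{From $N$ to $M$.} Suppose $\omega$ is the normal connection of an integrable structure. By (a) and (b), $\kappa$ lies in the $Q_+$-module generated by $\mathbb E_0$. As $\mf{sl}(C)\subset\p$ and $Q_+\subset P$, the extension is torsion-free, hence regular.

The map $\partial^*\circ j$ is equivariant under $L\cap P$, so for normality it suffices that it kills $\mathbb E_0$. The element $\mathrm{diag}(1,-1)$ of $\mf{sl}(C)$ has eigenvalues at most $2$ on $\g=\wedge^2V$. On $\p_+$, whose graded pieces are $B$ and $\wedge^2B$, they are at most $1$. So on the target $\p_+\otimes\g$ they are at most $3$. But $\mathbb E_0$ is irreducible with highest weight $4$, so its image is zero.

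\medskip\noindent\emph{From $M$ to $N$.} Suppose the extension is regular and normal. Then it is torsion-free, so $\kappa$ has values in $\fl\cap\p\subset\q$. Hence $\omega$ is torsion-free and regular, and the structure on $N$ is integrable. Moreover $\kappa(H,H)=0$, so $\Ric$ vanishes on $M$ by Lemma \ref{ric}. The map $Z\mapsto[\kappa(X,Z),Y]$ kills $\q$, so it has the same trace on $\fl/\q$ as on $\fl/(\fl\cap\p)$. Thus the first sum in \eqref{codiff} vanishes for $N$.

The second sum can be non-zero only for $X\in\fl_{-2}$. It is then the value of $\kappa$ on an $\mf{sl}(C)$-invariant element of $\wedge^2\fl_{-1}$, that is, on an element of $\wedge^2C^*\otimes\odot^2D$. By \eqref{plane}, $\kappa$ vanishes on $\wedge^2C^*\otimes v^2$ at every point of $\mc Q$. By equivariance, it also vanishes on $\wedge^2C^*\otimes(gv)^2$ for every $g\in SO(D)$. These squares span $\odot^2D$, so the second sum is zero and $\omega$ is normal.

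\medskip\noindent\emph{The converse.} Let $\mc L\subset\mc G$ be the reduction. The map $f$ of Lemma \ref{reduce} is a submersion, so it takes values in the open $L$-orbit over an open dense set, which is all of $M$ for $SO(4,2)$. Over that set, $\omega$ is a Cartan connection of type $(L,L\cap P)$ on $\mc L\cap\mc P$, with curvature in $\fl\cap\p\subset\q$.

Through any point of $\mc L\cap\mc P$, choose a small five-dimensional submanifold $N$ on which $\omega\bmod\q$ is a coframe. Moving $N$ by the flow of $\omega^{-1}(J)$ gives a local section over an open set $N\times(-\epsilon,\epsilon)$ of $M$. Let $\theta$ be the pull-back of $\omega$ by this section, and put $\theta_0=\omega|_N$. Since $\theta(\partial_t)=J$, the Lie derivative of $\theta$ along $\partial_t$ is $-[J,\theta]+\Omega(\partial_t,\cdot)$. The last term lies in $\q$, so
\begin{equation}\label{flow}
\theta\equiv\Ad(e^{-tJ})\,\theta_0\pmod\q .
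\end{equation}

On $N\times Q$, the form $\omega_1=\Ad(q^{-1})\theta_0+q^{-1}dq$ is a torsion-free Cartan connection of type $(L,Q)$. So it defines an integrable structure on $N$. The map $(x,t)\mapsto(x,e^{tJ})$ identifies $N\times(-\epsilon,\epsilon)$ with an open subset of its Fefferman space. By \eqref{flow}, this map pulls $\omega_1$ back to $\theta$ modulo $\q$. As $\q\subset\mf a$, the Fefferman distribution of $\omega_1$ is $\theta^{-1}(\mf a)=H$.

Now use (c) to make $\omega_1$ normal. This leaves the structure on $N$ unchanged. It also leaves $\omega_1^{-1}(\mf a)$ unchanged, because $\q\subset\mf a\subset\fl_{(-1)}$ and the correction sends $\omega_1^{-1}(\fl_{(-1)})$ into $\q$. By the first part, the new Fefferman construction is a regular normal geometry with distribution $H$. By uniqueness, it is isomorphic to $(\mc P,\omega)$ over this open set.
\end{proof}

\begin{rem}
By \eqref{plane}, each point of $M$ determines a plane $\Hom(C,\R v)$ in the contact distribution of $N$, and $H$ consists of the vectors that project into that plane. Dividing $M$ by the central element $-1$ of $L$ gives a bundle of such planes, whose fibre is a circle in the CR case and a line in the Lagrangian case.

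This description also covers structures whose Cartan bundle with group $L$ exists only locally. The planes $\Hom(C,\R v)$ with $v$ non-null always form a global bundle over $N$, and its tautological distribution is locally the one above.
\end{rem}

\end{document}
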